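\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\A}{{\mathcal A}}
\newcommand{\vk}{\varkappa}
\newcommand{\p}{\partial}
\newcommand{\T}{{T^\ast M}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title[Dequantization of Fedosov's Quantization by Division]{Dequantization of Fedosov's Quantization by Division of Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karabegov's formulas for the source and target mappings of a Fedosov star-product. The symbol of an operator on the Weyl bundle is divided by the fibre coordinates and by the symbols of the Fedosov connection. The remainder is the symbol of the operator induced on the base. This one division yields the formulas together with the naturality of all the operators involved.
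\end{abstract}
\subjclass[2020]{Primary: 53D55; Secondary: 53D05}
\keywords{Fedosov star-product, dequantization, natural operator}
\maketitle

\section{Introduction}

The operators of left and right multiplication of a natural star-product on a manifold $M$ have semiclassical symbols, which are formal functions near the zero section of $\T$. Karabegov \cite{Deq} used these symbols to define a source and a target mapping, the ``dequantization'' of the star-product. He later showed that they belong to a formal symplectic groupoid \cite{FSG}; for the Kontsevich product such a groupoid was described in \cite{CDF}. The main result of \cite{Deq} (Theorem 6, with Proposition 5 and Corollary 1) computes the two mappings for Fedosov's star-products. The resulting geometric construction was extended in \cite{Con} to a class of Poisson manifolds.

The only proof of this result known to us is the original one. It starts from bounds, obtained as in \cite{BW} and \cite{N}, for the orders of the bihomogeneous components of Fedosov's lift $\tau$. A count of degrees then shows that the relevant operators are natural. Next, the classical limit of Fedosov's construction \cite{EW} is used to identify jets of functions with the fibres of the classical Weyl bundle (compare \cite{X}). This identification, symbols of point-supported distributions, and associativity show that the symbols depend multiplicatively on a section of the Weyl bundle. Finally, the equation $D\tau(f)=0$ is restricted to the zero section $y=0$.

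The purpose of this note is to show that the equation used in the last step makes all the earlier steps unnecessary. We regard the symbols $h_p$ of the components of $i\nu D$ as formal coordinates. Passing from an operator on the Weyl bundle to the induced operator on $M$ then amounts, for symbols, to setting $\nu=y=h=0$ (Proposition \ref{P:main}). Karabegov's formula is the equation $h=0$ itself. The only result we quote is the existence of Fedosov's construction, without which the theorem cannot be stated.

The technique has classical sources. Eliminating normal derivatives by means of the equation is the first step of the Cauchy--Kovalevskaya theorem, and our division is a formal semiclassical form of the non-characteristic restriction of a $\mathcal D$-module \cite{Kash}. A restriction map is corrected order by order in $\nu$ in a similar way in \cite{BHW}. The interpretation of Fedosov's connection as a system of constraints is due to Grigoriev and Lyakhovich \cite{GL}. The statements of Theorem \ref{T:main} and its corollaries are those of \cite{Deq}; our contribution is their derivation from Proposition \ref{P:main}.

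\section{Natural Operators and Dequantization}\label{S:nat}

Functions are complex-valued, $\nu$ is a formal parameter, and repeated indices are summed. Throughout, $U\subset M$ is a coordinate ball with coordinates $x^k$, and $y^k$ and $\xi_k$ are the corresponding fibre coordinates on $TU$ and $T^\ast U$.

A series $A=\sum_{m\geq 0}(i\nu)^mA_m$ of differential operators on $M$ is {\it natural} if each $A_m$ has order at most $m$. Its {\it $\sigma$-symbol} $\sigma(A)$ is the formal sum over $m$ of the symbols of order $m$ of the $A_m$, with $\p/\p x^k$ replaced by $\xi_k$. It is a function on the formal neighborhood $(\T,Z)$ of the zero section $Z$; over $U$ it is an element of $C^\infty(U)[[\xi]]$.

Both notions are local and can be restated as follows. To a series $a=\sum_\alpha a_\alpha(x,\nu)\xi^\alpha$ in $C^\infty(U)[[\nu,\xi]]$ assign the operator
\begin{equation}\label{E:hat}
\widehat a=\sum_\alpha a_\alpha(x,\nu)\,(i\nu\p_x)^\alpha .
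\end{equation}
The natural operators on $U$ are exactly the operators $\widehat a$, and $\sigma(\widehat a)=a|_{\nu=0}$. By the Leibniz rule,
\begin{equation}\label{E:leib}
\widehat a\,\widehat b=\widehat c,\qquad
c=\sum_\alpha\frac{(i\nu)^{|\alpha|}}{\alpha!}\,\p_\xi^\alpha a\,\p_x^\alpha b\equiv ab\pmod\nu .
\end{equation}

A star-product \cite{BFFLS} on a Poisson manifold $M$ is an associative product $f\ast g=fg+\sum_{m\geq1}\nu^mC_m(f,g)$ on $C^\infty(M)[[\nu]]$ with unit $1$, where the $C_m$ are bidifferential and $C_1(f,g)-C_1(g,f)=i\{f,g\}$. Write $L_fg=f\ast g$ and $R_fg=g\ast f$. The product is {\it natural} \cite{GR} if all the operators $L_f$ and $R_f$ are natural. Its {\it dequantization} is then the pair of mappings
\[
Sf=\sigma(L_f),\qquad Tf=\sigma(R_f),\qquad f\in C^\infty(M).
\]

\section{Fedosov Star Products}

We work in the generality of \cite{Deq}. Let $M$ be symplectic, and let $\Lambda^{jk}$ be a tensor field whose skew part $\omega^{jk}=\frac12(\Lambda^{jk}-\Lambda^{kj})$ is the Poisson tensor. Let $\nabla$ be an affine connection with $\nabla\Lambda=0$. It may have torsion, and its Christoffel symbols are denoted by $\Gamma^l_{pk}$.

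The sections of the Weyl bundle $W$ over $U$ form the space $C^\infty(U)[[\nu,y]]$, with the product
\begin{equation}\label{E:prod}
w\circ u=\exp\left(\frac{i\nu}{2}\Lambda^{jk}\frac{\p^2}{\p y^j\p z^k}\right)w(x,\nu,y)\,u(x,\nu,z)\Big|_{z=y}.
\end{equation}
We put $w^\vee=w|_{\nu=0}$. A $W$-valued one-form $r=r_p\,dx^p$ defines a connection $D=dx^pD_p$ on $W$ by
\begin{equation}\label{E:D}
D_pu=\frac{\p u}{\p x^p}-\frac{\p u}{\p y^p}-\Gamma^l_{pk}y^k\frac{\p u}{\p y^l}-\frac i\nu\,(r_p\circ u-u\circ r_p).
\end{equation}

Fedosov's recursion builds such a form $r$ from $\Lambda$, $\nabla$, and a closed formal two-form $\Omega=\nu\Omega_1+\nu^2\Omega_2+\dots$. We need only the following standard description of its output. See \cite{F}, and for general $\Lambda$ and $\nabla$ see \cite{BW}, \cite{KSch}, \cite{N}, and \cite[Section 4]{Deq}.

\begin{theorem}[Fedosov's construction]\label{T:fed}
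The form $r$ has these properties.
\begin{enumerate}
\item[(a)] The series $r_p^\vee(x,y)$ have no terms of degree less than two in $y$.
\item[(b)] Over any open subset of $M$, each formal function $f=f_0+\nu f_1+\dots$ has a unique lift to a section $\tau(f)$ of $W$ such that
\begin{equation}\label{E:tau}
D\tau(f)=0,\qquad \tau(f)|_{y=0}=f.
\end{equation}
\item[(c)] The formula $f\ast g=(\tau(f)\circ\tau(g))|_{y=0}$ defines a star-product.
\end{enumerate}
\end{theorem}

By uniqueness, $\tau$ commutes with restriction to open subsets. We may therefore work on $U$.

\section{Dequantization of a Fedosov Star-Product}

Let $\eta_k$ be formal variables dual to $y^k$, and consider the commutative ring
\[
\A=C^\infty(U)[[\nu,y,\xi,\eta]].
\]
We extend (\ref{E:hat}) to $a=\sum a_{\alpha\beta}(x,\nu,y)\xi^\alpha\eta^\beta\in\A$ by setting
\[
\widehat a=\sum_{\alpha,\beta}a_{\alpha\beta}(x,\nu,y)\,(i\nu\p_x)^\alpha(i\nu\p_y)^\beta .
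\]
The sum is finite modulo each power of $\nu$, so $\widehat a$ acts on $C^\infty(U)[[\nu,y]]$. Rule (\ref{E:leib}) holds with $(x,y)$ and $(\xi,\eta)$ in place of $x$ and $\xi$.

By Taylor's formula applied to (\ref{E:prod}), the operators $u\mapsto w\circ u$ and $u\mapsto u\circ w$ are $\widehat{w^L}$ and $\widehat{w^R}$, where
\[
w^L=w\left(x,\nu,y+\tfrac12\Lambda^{\cdot j}\eta_j\right),\qquad
w^R=w\left(x,\nu,y+\tfrac12\Lambda^{j\cdot}\eta_j\right)
\]
are the usual Bopp shifts of $w$; the dot marks the free index. Hence (\ref{E:D}) reads $i\nu D_p=\widehat{h_p}$, with
\begin{equation}\label{E:h}
h_p=\xi_p-\eta_p-\Gamma^l_{pk}y^k\eta_l+r_p^L-r_p^R .
\end{equation}

Give each of the variables $\nu,y,\xi,\eta$ degree one. By Theorem \ref{T:fed}(a), the only possible term of degree less than two in $r_p$ is $\nu$ times a function of $x$, and it cancels in $r_p^L-r_p^R$. Thus $h_p=\xi_p-\eta_p$ up to terms of degree at least two. By the formal inverse function theorem (see the Appendix), every $a\in\A$ is, in a unique way, a power series in $\nu,y,\xi,h$ with coefficients in $C^\infty(U)$.

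Let $\bar a\in C^\infty(U)[[\xi]]$ be the result of setting $\nu=y=h=0$ in this series. Grouping the remaining terms, we get a division with remainder,
\begin{equation}\label{E:div}
a=\bar a+y^kb_k+c^ph_p+\nu d,\qquad b_k,\,c^p,\,d\in\A .
\end{equation}
Put $\zeta_p=\bar\eta_p$, a series in $\xi$ without constant term. The mapping $a\mapsto\bar a$ is a substitution which sends $\nu,y,\xi,\eta$ to $0,0,\xi,\zeta$, so that
\begin{equation}\label{E:bar}
\bar a=a|_{\nu=0,\ y=0,\ \eta=\zeta}.
\end{equation}

Each $a\in\A$ induces a mapping $P(a)$ of $C^\infty(U)[[\nu]]$ to itself,
\[
P(a)f=\big(\widehat a\,\tau(f)\big)\big|_{y=0}.
\]

\begin{proposition}\label{P:main}
For every $a\in\A$, the mapping $P(a)$ is a natural operator and $\sigma(P(a))=\bar a$.
\end{proposition}

\begin{proof}
Since $P$ is additive and $P(\nu d)=\nu P(d)$, we apply it to (\ref{E:div}) term by term.

First, $\widehat{\bar a}$ involves only $x$ and $\p_x$, so it commutes with setting $y=0$. As $\tau(f)|_{y=0}=f$, we get $P(\bar a)=\widehat{\bar a}$.

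Second, $P(y^kb_k)=0$, because $y^k$ stands to the left of all derivatives.

Third, (\ref{E:leib}) gives $\widehat{c^ph_p}=\widehat{c^p}\,\widehat{h_p}+\nu\widehat e$ for some $e\in\A$. Since $\widehat{h_p}\,\tau(f)=i\nu D_p\tau(f)=0$, we get $P(c^ph_p)=\nu P(e)$.

Altogether $P(a)=\widehat{\bar a}+\nu P(a_1)$, where $a_1=d+e\in\A$. Repeating the argument for $a_1$, and so on, we obtain $a_1,a_2,\ldots\in\A$ such that
\[
P(a)=\widehat{\bar a}+\nu\,\widehat{\bar a_1}+\dots+\nu^{N-1}\,\widehat{\bar a_{N-1}}+\nu^NP(a_N)
\]
for every $N$. The last term takes values in $\nu^NC^\infty(U)[[\nu]]$. Therefore $P(a)=\widehat q$, where
\[
q=\bar a+\nu\bar a_1+\nu^2\bar a_2+\dots\in C^\infty(U)[[\nu,\xi]].
\]
This operator is natural, and its $\sigma$-symbol is $q|_{\nu=0}=\bar a$.
\end{proof}

As in \cite{Deq}, for a section $w$ of $W$ over $U$ we define
\begin{gather*}
L[w]f=(w\circ\tau(f))|_{y=0},\qquad R[w]f=(\tau(f)\circ w)|_{y=0},\\
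Z_pf=i\nu\,\frac{\p\tau(f)}{\p y^p}\Big|_{y=0}.
\end{gather*}

\begin{theorem}[Karabegov]\label{T:main}
The operators $Z_p$, $L[w]$, and $R[w]$ are natural. Their $\sigma$-symbols are $\sigma(Z_p)=\zeta_p$ and
\begin{equation}\label{E:subst}
\sigma(L[w])=w^\vee\left(x,\tfrac12\Lambda^{\cdot j}\zeta_j\right),\qquad
\sigma(R[w])=w^\vee\left(x,\tfrac12\Lambda^{j\cdot}\zeta_j\right).
\end{equation}
The series $\zeta_p(x,\xi)$ form the unique solution without constant terms of the system
\begin{equation}\label{E:thm}
\xi_p=\zeta_p-r_p^\vee\left(x,\tfrac12\Lambda^{\cdot j}\zeta_j\right)+r_p^\vee\left(x,\tfrac12\Lambda^{j\cdot}\zeta_j\right).
\end{equation}
\end{theorem}

\begin{proof}
We have $Z_p=P(\eta_p)$, $L[w]=P(w^L)$, and $R[w]=P(w^R)$. Naturality and the formulas for the symbols thus follow from Proposition \ref{P:main} and (\ref{E:bar}). By (\ref{E:h}) and (\ref{E:bar}), equation (\ref{E:thm}) is the identity $\bar h_p=0$. Its right-hand side is $\zeta_p$ plus terms of degree at least two in $\zeta$, so it determines $\zeta$ degree by degree.
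\end{proof}

{\it Remark.} The proof has used only Theorem \ref{T:fed}(a) and the two equations (\ref{E:tau}). It needs neither associativity, nor the nondegeneracy of $\omega$, nor the recursions for $r$ and $\tau$.

\begin{corollary}\label{C:st}
The Fedosov star-product is natural, and for $f\in C^\infty(U)$
\[
Sf=\tau(f)^\vee\left(x,\tfrac12\Lambda^{\cdot j}\zeta_j\right),\qquad
Tf=\tau(f)^\vee\left(x,\tfrac12\Lambda^{j\cdot}\zeta_j\right).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:main} to $L_f=L[\tau(f)]$ and $R_f=R[\tau(f)]$.
\end{proof}

This completes the computation of the dequantization. Its geometric form follows by the general argument of \cite[Section 3]{Deq}, which we include for completeness. Let $\widetilde M$ be $M$ with the opposite Poisson bracket. Put $\vk^k=\tau(x^k)^\vee$ and
\[
s^k=\vk^k\left(x,\tfrac12\Lambda^{\cdot j}\zeta_j\right),\qquad
t^k=\vk^k\left(x,\tfrac12\Lambda^{j\cdot}\zeta_j\right).
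\]

\begin{corollary}
We have $Sf=f(s)$ and $Tf=f(t)$, where $f$ is expanded in its Taylor series at $x$. The mapping $s\times t$ is a symplectic isomorphism of $(\T,Z)$ onto the formal neighborhood of the diagonal of $M\times\widetilde M$.
\end{corollary}

\begin{proof}
By (\ref{E:leib}), natural operators $A,B$ satisfy
\[
\sigma(AB)=\sigma(A)\sigma(B),\qquad
\sigma\left(\tfrac1{i\nu}[A,B]\right)=\{\sigma(A),\sigma(B)\}_\T,
\]
where $\{a,b\}_\T=\p_{\xi_k}a\,\p_{x^k}b-\p_{\xi_k}b\,\p_{x^k}a$. Associativity gives $L_fL_g=L_{f\ast g}$, $R_fR_g=R_{g\ast f}$, and $[L_f,R_g]=0$. Hence $S$ and $T$ are unital algebra homomorphisms, and
\begin{equation}\label{E:poiss}
\begin{gathered}
\{Sf,Sg\}_\T=S\{f,g\},\qquad \{Tf,Tg\}_\T=-T\{f,g\},\\
\{Sf,Tg\}_\T=0.
\end{gathered}
\end{equation}

By Corollary \ref{C:st}, $Sx^k=s^k$, so $Sf=f(s)$ for polynomials $f$. Let $\mathfrak m$ be the ideal of functions vanishing at a point $x_0\in U$. Since $Sf\equiv f\pmod\xi$, the homomorphism $f\mapsto(Sf)(x_0,\xi)$ sends $\mathfrak m^N$ into $(\xi)^N$. Any $f$ agrees with its Taylor polynomial at $x_0$ modulo $\mathfrak m^N$. As $N$ and $x_0$ are arbitrary, $Sf=f(s)$ for all $f$. In the same way $Tf=f(t)$. In particular, $s\times t$ does not depend on the chart.

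From $L_f-R_f\equiv i\nu\{f,\cdot\}\pmod{\nu^2}$ we get $s^k-t^k\equiv\omega^{kl}\xi_l\pmod{\xi^2}$. Formal functions near the diagonal of $U\times U$ are series $F(x,v)\in C^\infty(U)[[v]]$, where $v=x-\tilde x$. Their pullback $F\mapsto F(s,s-t)$ respects the filtrations by degree in $v$ and in $\xi$. On the associated graded rings it is the invertible substitution $v^k\mapsto\omega^{kl}\xi_l$, so it is bijective. It preserves Poisson brackets by (\ref{E:poiss}) and the chain rule.
\end{proof}

\section{Appendix}

We record the form of the inverse function theorem used above, where it was applied with $K=C^\infty(U)$, $z=(\nu,y,\xi,\eta)$, and $u=(\nu,y,\xi,h)$.

\begin{lemma}
Let $K$ be a commutative ring with unit. Suppose that $u_1,\dots,u_N\in K[[z_1,\dots,z_N]]$ have no constant terms and that the matrix of their linear terms is invertible over $K$. Then each $a\in K[[z]]$ equals $F(u)$ for a unique formal power series $F$ over $K$.
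\end{lemma}

\begin{proof}
Let $\ell$ be the linear part of $u$, and let $F_m$ be the homogeneous part of $F$ of degree $m$. The part of degree $m$ of $F(u)$ is $F_m(\ell)$ plus terms depending only on $F_0,\dots,F_{m-1}$. Since $\ell$ is invertible, the equation $F(u)=a$ can be solved for $F_0,F_1,\dots$ in turn, in exactly one way.
\end{proof}

\end{document}
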